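# Constant regret with O(log log T) re-solves: a short proof by LP duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wang and Zhang proved that their AIR policy for online linear programming has constant regret while solving only $O(\log\log T)$ linear programs. The arrival distribution has finite support and is unknown, and non-degeneracy is not assumed. We give a short proof of this theorem for the same policy, the same schedule and the full range of parameters. The proof uses only LP duality and Hoeffding's inequality. It needs neither a sensitivity theorem for LP solutions nor the surrogate LP of the original proof.

## 1. The theorem

**Model.** There are $m$ resources with initial inventory $B\in\mathbb R^m_+$, and $n$ request types. A request of type $j$ pays $r_j\ge0$ and consumes the column $A_j$ of a matrix $A\in\mathbb R_+^{m\times n}$. In each period $t=1,\dots,T$ one request arrives and must be accepted or rejected at once, without exceeding the inventory.

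The types are i.i.d. with unknown law $p$. A type of probability zero never arrives and has zero demand in every LP below. We delete such types and put $p_*=\min_jp_j>0$.

Let $Z^t$ be the vector of arrival counts in periods $t,\dots,T$, with $Z^{T+1}=0$. For $b,d\ge0$ put
$$\phi(b,d)=\max\{r\cdot y:\ Ay\le b,\ 0\le y\le d\}.$$
On every arrival sequence, every feasible policy earns at most the hindsight value $\phi(B,Z^1)$. Hence
$$\mathrm{Reg}=\mathbb E\big[\phi(B,Z^1)-\text{reward earned}\big]$$
is an upper bound on the regret against the best online policy, which is how [1] defines regret.

**The AIR policy** [1, Algorithm 1]. The policy is given a set $\mathcal T$ of solve times. It keeps the remaining inventory $b$, a forecast $d$ of the remaining arrivals, and a plan $u$ of how many to accept. Initially $b=B$ and $u=d=0$. Period $t$ runs as follows.

1. If $t\in\mathcal T$, let $\hat p$ be the empirical distribution of the first $t-1$ types ($\hat p=0$ if $t=1$). Set $d=(T-t+1)\hat p$, and let $u$ be any optimal solution of $\phi(b,d)$.
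2. Observe the type $j$. If $A_j\le b$, $u_j\ge1$ and $u_j\ge d_j-u_j$, accept, and subtract $A_j$ from $b$ and $1$ from $u_j$. Otherwise reject. In both cases subtract $1$ from $d_j$.

**The schedule.** For $\gamma\in(0,1)$ let $k_\gamma=\lceil\log_{1/\gamma}\log_3T\rceil$. For $T\ge4$ this is the first $k$ with $T^{\gamma^k}\le3$. The schedule of [1] is
$$\mathcal T_{\alpha,\beta}=\{\lceil T^{\alpha^k}\rceil:1\le k\le k_\alpha\}\ \cup\ \{\lceil T/2\rceil\}\ \cup\ \{\lceil T-T^{\beta^k}\rceil:1\le k\le k_\beta\}.$$
It has $O(\log\log T)$ elements.

**Theorem 1** ([1, Theorem 1]). *Let $\alpha\in(0,1)$ and $\beta\in(\frac12,1)$. AIR with schedule $\mathcal T_{\alpha,\beta}$ satisfies $\mathrm{Reg}\le C$, where $C$ depends only on $A,r,p_*,\alpha,\beta$.*

The constant does not depend on $T$, on $B$, or on how ties between LP solutions are broken. In particular, the bound is uniform over the inventories $B=T\rho$ of [1], degenerate or not.

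## 2. Previous work and what is new

**Known results.** For known $p$, constant regret without non-degeneracy was proved by Arlotto and Gurvich [2] for the multi-secretary problem. Bumpensanti and Wang [3] obtained it for many resources with $O(\log\log T)$ solves, and Vera and Banerjee [4] with a solve in every period. For unknown $p$, Xie, Ma and Xin [5] obtained it with a solve in every period. Theorem 1 is due to Li, Wang and Zhang [1], and theirs is the only proof of it that I know.

Recently M. Li and J. Zhang [6] obtained constant regret with no LP solves, using a different, first-order policy. Their proof uses the Mangasarian–Shiau sensitivity theorem for LP solutions [7], an extended error bound, a contraction argument and high-moment estimates. Chen [8] studies schedules like $\mathcal T_{\alpha,\beta}$ in a model with a Markov state, against a fluid benchmark. The constant bounds there assume non-degeneracy.

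**The original proof.** Like [4] and [6], the proof in [1] compares *solutions*. It first shows that, with high probability, the stale plan $u$ is exactly optimal for a surrogate LP. It then finds a hindsight-optimal solution that agrees with AIR's decision. It applies the theorem of [7] three times, once to an auxiliary LP over the optimal face. Early and late periods are estimated separately in each of its two main propositions.

**The new proof.** We compare only *values*. A decision that loses anything in hindsight has a positive dual price. Dual prices can be taken from a fixed finite set, so this price is bounded away from zero. But AIR's plan makes the same decision for at least half of the forecast requests of that type. The plan would therefore be far from optimal in value, which is impossible when the forecast is accurate.

This argument is Lemma 2 below. It removes the sensitivity theorem, the surrogate LP and the auxiliary LPs, and it treats acceptance and rejection together. It holds for every schedule and leads to a single regret bound, Proposition 3. The particular schedule enters only at the end, in checking that a series converges.

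**Borrowed ideas.** Telescoping the hindsight value is the compensated coupling of [4]. Two observations come from [1]: the forecast error is constant between solves, and AIR is a pure argmax rule while $d\ge2$. Dual prices are used to bound one-period losses in work on continuous distributions, for example [9]. An upper bound over dual vertices appears in [10]. The lower bound on their nonzero coordinates is an elementary form of the classical sharpness of linear programs [11]. No result of these papers is used below.

## 3. The proof

### 3.1 Two textbook facts

**LP duality** [12, Chapters 2 and 4]. With slack variables $\nu$, the dual feasible region of $\phi(b,d)$ is
$$P=\{(\lambda,\mu,\nu)\ge0:\ A^{\top}\lambda+\mu-\nu=r\}.$$
This polyhedron is in standard form, and the primal is feasible and bounded. So for all $b,d\ge0$,
$$\phi(b,d)=\min\{\lambda\cdot b+\mu\cdot d:\ (\lambda,\mu,\nu)\text{ is a vertex of }P\}.\tag{1}$$
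There are finitely many vertices, and they depend only on $A$ and $r$. Fix $K\ge1$ such that
$$\text{every nonzero coordinate of every vertex of $P$ lies in }[1/K,\,K].\tag{2}$$
Such a $K$ exists for every $A$ and $r$. By (1) and (2), $\phi(b,\cdot)$ is $K$-Lipschitz in the $\ell_1$ norm.

**Hoeffding's inequality** [13, Theorem 2]. If $S$ is a sum of independent variables lying in intervals of lengths $\ell_1,\ell_2,\dots$, then for $x>0$,
$$\mathbb P(|S-\mathbb ES|\ge x)\le2\exp\Big(-2x^2\Big/\sum_k\ell_k^2\Big).$$

### 3.2 An accurate forecast means no loss

Fix any schedule and any arrival sequence. A solve in period 1 changes nothing, so assume $1\in\mathcal T$. Let $b^t$ be the inventory at the start of period $t$, and let $G_t$ be the reward earned before period $t$. Put
$$H_t=G_t+\phi(b^t,Z^t).$$
Then $H_1$ is the hindsight value and $H_{T+1}$ is AIR's reward, so
$$\mathrm{Reg}=\sum_{t=1}^T\mathbb E[H_t-H_{t+1}].\tag{3}$$
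The sequence $H_t$ is nonincreasing. Indeed, let $y$ be feasible for $\phi(b^{t+1},Z^{t+1})$. If the request in period $t$ was rejected, then $y$ is feasible for $\phi(b^t,Z^t)$. If it was accepted and had type $j$, then $y+e_j$ is.

For $s\in\mathcal T$, let $d^s$ be the forecast made at time $s$, and let $D_s=\|d^s-Z^s\|_1$ be its error.

**Lemma 2.** *Let $s$ be the last solve time with $s\le t$. Then $H_t-H_{t+1}\le K$. Moreover, $H_t=H_{t+1}$ if*
$$Z_i^t>2+5K^2D_s\quad\text{for every type }i.\tag{4}$$

*Proof.* Let $j$ be the type arriving in period $t$, and let $b,u,d$ be AIR's vectors at the end of that period. Take a vertex $(\lambda,\mu,\nu)$ attaining the minimum in (1) for $\phi(b,Z^{t+1})$. Using the same vertex to bound $\phi(b^t,Z^t)$ from above gives
$$H_t-H_{t+1}\le c:=\begin{cases}\lambda\cdot A_j+\mu_j-r_j=\nu_j&\text{if AIR accepts,}\\ \mu_j&\text{if AIR rejects.}\end{cases}$$
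By (2), $c\le K$. It remains to show that (4) forces $c=0$.

*The plan has a small duality gap.* Between solves, AIR's updates preserve three quantities:

- the inventory minus the planned consumption;
- the forecast minus the true remaining arrivals;
- the earned reward plus the planned reward.

Comparing with their values just after the solve at $s$, we get
$$Au\le b,\qquad \|d-Z^{t+1}\|_1=D_s,\qquad G_{t+1}+r\cdot u=G_s+\phi(b^s,d^s).$$
These relations, together with $H_{t+1}\le H_s$ and the Lipschitz bound, give
$$\begin{aligned}
\nu\cdot u+\mu\cdot(d-u)&=\lambda\cdot Au+\mu\cdot d-r\cdot u\\
&\le\phi(b,Z^{t+1})-r\cdot u+KD_s\\
&=H_{t+1}-G_s-\phi(b^s,d^s)+KD_s\\
&\le\phi(b^s,Z^s)-\phi(b^s,d^s)+KD_s\ \le\ 2KD_s.
\end{aligned}\tag{5}$$

*The price $c$ has a large weight in this gap.* Call $u_i$ and $d_i-u_i$ the two *quotas* of type $i$. All quotas are nonnegative just after the solve. An acceptance lowers the first quota of the arriving type by one, and a rejection lowers the second.

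By (4), at every decision in periods $s,\dots,t$, the current forecast of each type $i$ is at least $Z_i^t-D_s>2+4K^2D_s$. So the larger quota of the arriving type exceeds $1+2K^2D_s$.

At each of these decisions AIR lowers the larger quota. Indeed, if the first quota is at least the second, then it exceeds $1$. The request also fits, because the plan is nonnegative and fits in the inventory. So AIR accepts. If the second quota is larger, AIR rejects.

Thus all quotas stay nonnegative, and the quota lowered in period $t$ still exceeds $2K^2D_s$. The left side of (5) is therefore a sum of nonnegative terms, one of which is $c$ times that quota. If $c\ge1/K$, this term alone would exceed $2KD_s$. So $c<1/K$, and (2) gives $c=0$. ∎

### 3.3 A regret bound for every schedule

For a period $t$ with last solve time $s\le t$, write
$$h=T-t+1,\qquad N=T-s+1,\qquad w_t=\frac{(s-1)\,h^2}{T\,N}.$$
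Let $\eta=p_*/(12nK^2)$.

**Proposition 3.** *For every schedule, AIR satisfies*
$$\mathrm{Reg}\le\frac{4K}{p_*}+4nK\sum_{t=1}^Te^{-2\eta^2w_t}.\tag{6}$$

*Proof.* At most $4/p_*$ periods have $h<4/p_*$. By (3) and Lemma 2, it suffices to show that in every other period, (4) fails with probability at most $4ne^{-2\eta^2w_t}$. This is trivial if $s=1$, so let $s\ge2$.

Let $Y_i^\tau$ indicate that type $i$ arrives in period $\tau$. The sum
$$d_i^s-Z_i^s=\frac N{s-1}\sum_{\tau<s}Y_i^\tau-\sum_{\tau\ge s}Y_i^\tau$$
has mean zero, and its squared interval lengths add up to
$$\frac{N^2}{s-1}+N=\frac{NT}{s-1}=\frac{h^2}{w_t}.$$
Also, $Z_i^t$ is a sum of $h$ independent indicators, and $h\ge w_t$. By Hoeffding's inequality and a union bound, with probability at least $1-4ne^{-2\eta^2w_t}$,
$$|d_i^s-Z_i^s|<\eta h\quad\text{and}\quad|Z_i^t-p_ih|<\eta h\qquad\text{for all }i.$$
On this event,
$$Z_i^t-5K^2D_s>p_*h-6nK^2\eta h=p_*h/2\ge2$$
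for all $i$, which is (4). ∎

### 3.4 Proof of Theorem 1

Each period loses at most $K$, so we may assume $T\ge4$.

*First half: $3\le t\le T/2$.* Take the first $k$ with $T^{\alpha^k}\le t$. Then $1\le k\le k_\alpha$ and $T^{\alpha^{k-1}}>t$. So the solve time $\lceil T^{\alpha^k}\rceil$ lies in $(t^\alpha,t]$. Since $h\ge T/2$ and $N\le T$,
$$w_t\ge\frac{s-1}4\ge\frac{t^\alpha-1}4.$$

*Second half: $t>T/2$ and $h\ge3$.* Take the first $k$ with $T^{\beta^k}\le h$. Then $1\le k\le k_\beta$, and $x=T^{\beta^{k-1}}$ satisfies $h<x\le h^{1/\beta}$.

We have $s\ge T-x$. This is trivial if $k=1$, and otherwise $\lceil T-x\rceil\le t$ is a solve time. Hence $N\le x+1\le2h^{1/\beta}$. The solve at $\lceil T/2\rceil$ gives $s-1\ge T/4$, so
$$w_t\ge\frac{h^2}{4N}\ge\frac{h^{2-1/\beta}}8.$$

Only the first two and last two periods remain. Therefore
$$\sum_{t=1}^Te^{-2\eta^2w_t}\le4+\sum_{t\ge3}e^{-\eta^2(t^\alpha-1)/2}+\sum_{h\ge3}e^{-\eta^2h^{2-1/\beta}/4}.$$
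Both series converge, because $\alpha>0$ and $2-1/\beta>0$. Neither depends on $T$ or $B$. By (6), this proves the theorem. ∎

## 4. Two by-products

This section is not needed for Theorem 1.

**Known probabilities.** Suppose AIR uses $p$ in place of $\hat p$, and solves at time $1$ and at the times $\lceil T-T^{\beta^k}\rceil$ for $1\le k\le k_\beta$. Lemma 2 is unchanged. The squared interval lengths in $d_i^s-Z_i^s$ now add up to $N$, also when $s=1$. So (6) holds with $w_t=h^2/N$.

The argument for $N\le2h^{1/\beta}$ in §3.4 applies whenever $3\le h<T$. Hence the regret is $O(1)$, which is [1, Theorem 3].

**A fixed number of solves.** For fixed $M\ge2$, [1, Theorem 2] gives regret $O(T^{(1/2+\epsilon)^{M-1}})$ with $M$ solves. Bound (6) recovers this, and a different schedule replaces the $\epsilon$ by a logarithmic factor.

**Corollary 4.** *Let $s_0$ be an integer with $\log^2T\le s_0\le T/2$. Let $T=x_0>x_1>\dots>x_{M-2}\ge1$ satisfy $x_k^2\ge x_{k-1}\log^2T$ for $1\le k\le M-2$. If AIR solves at $s_0$, at $\lceil T/2\rceil$, and at $\lceil T-x_k\rceil$ for $1\le k\le M-2$, then*
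$$\mathrm{Reg}=O\big(s_0+\sqrt{x_{M-2}}\big).$$

*Proof.* Assume $T\ge4$. We bound the sum in (6). The periods $t<s_0$ contribute at most $s_0$. For $s_0\le t\le T/2$ we have $w_t\ge(s_0-1)/4$, so these periods contribute $Te^{-\Omega(\log^2T)}=O(1)$.

For $t>T/2$, take the last $k$ with $x_k\ge h$. As in §3.4, $N\le2x_k$ and $w_t\ge h^2/(8x_k)$. If $k<M-2$, then $h>x_{k+1}$ and $w_t\ge(\log^2T)/8$, so these periods also contribute $O(1)$. The periods with $k=M-2$ contribute at most
$$\sum_{h\ge1}e^{-\eta^2h^2/(4x_{M-2})}=O(\sqrt{x_{M-2}}).\qquad∎$$

Both of the following choices satisfy the hypotheses for large $T$.

- Take $s_0=\lceil T^{\beta^{M-1}}\rceil$ and $x_k=T^{\beta^k}$ with $\beta=\frac12+\epsilon<1$. This gives the schedule and the bound of [1, Theorem 2].
- Take $s_0=\lceil\log^2T\rceil$ and $x_k=T^{2^{-k}}\log^2T$ for $k\ge1$. This gives the smaller bound $O(T^{(1/2)^{M-1}}\log T)$, still with $M$ solves.
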